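\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Full exceptional collections on the moduli stacks $\Mbar_{2,n}$}
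\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for $n\ge 1$, the moduli stack $\Mbar_{2,n}$ of stable $n$-pointed curves of genus two has a full exceptional collection if and only if $n\le 9$. In particular its integral Grothendieck group is free of finite rank exactly in this range. The proof passes by wall-crossing from stable curves to binary sextics with marked points, and then to matrix factorizations on a dual space of binary forms of degree at most three.
\end{abstract}

\maketitle

\section{Introduction}

The intersection theory of the moduli space of stable curves of genus two goes back to Mumford \cite{Mum}. The integral Chow rings of the stacks $\mathcal M_2$, $\Mbar_2$ and $\Mbar_{2,1}$ are now known \cite{Vis,Lar,DPV}, and they all contain torsion. Edidin and Hu \cite{EH} found that $\K$-theory is better behaved. Using explicit presentations, they showed that $\K_0(\Mbar_2)$ is free of rank $97$. They suggested that the absence of torsion is a general phenomenon, and proposed $\Mbar_{2,1}$ as a next case. The $\K_0$-rings of the stacks of smooth hyperelliptic curves have since been studied by Zeng \cite{Zen}.

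A structural reason for a Grothendieck group to be free is the existence of a full exceptional collection in the bounded derived category. Such collections exist on $\Mbar_{0,n}$; see \cite{MS,BFK}, and \cite{CT} for an $S_n$-invariant one. In genus two, Canning and Larson \cite{CL} proved that the rational Chow and cohomology rings of $\Mbar_{2,n}$ are tautological for $n\le 9$. We show that full exceptional collections exist in precisely this range.

\begin{thm}\label{thm.main}
Let $n\ge 1$. The stack $\Mbar_{2,n}$ has a full exceptional collection if and only if $n\le 9$. For $1\le n\le 9$, so does every Hassett stack of weighted stable $n$-pointed curves of genus two. For $n\ge 10$ the group $\K_0(\Mbar_{2,n})$ has infinite rank.
\end{thm}

The additivity of $\K$-theory for semiorthogonal decompositions gives the following.

\begin{cor}
For $1\le n\le 9$, the group $\K_0(\Mbar_{2,n})$ is free of finite rank, its Euler pairing is unimodular, and $\K_i(\Mbar_{2,n})\cong \K_0(\Mbar_{2,n})\otimes \K_i(\C)$ for all $i$.
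\end{cor}

Like \cite{Lar,EH}, we use the description of $\Mbar_2\setminus\Delta_1$ by binary sextics. Exceptional collections cannot be assembled along a stratification, so we replace excision by wall-crossing. Every wall must be crossed in the direction in which the derived category does not grow.

Hassett's reduction maps bring us to a crepant resolution of a fiber power of the universal curve. We replace it by a derived equivalent resolution built from Hilbert schemes. The new resolution remains smooth when the curve acquires any planar singularity, provided that at most four points lie there. We then remove $\Delta_1$ by contracting the elliptic tail that carries fewer points. This splits off fiber powers of the universal curve of genus one, so we must study pointed double covers $y^2=f(x)$ of genus $g=1$ as well as $g=2$.

With $k$ marked points, the last geometric model of such covers is a family of intersections of quadrics over a moduli space of points on $\Pro^1$. In the spirit of Kuznetsov's work \cite{Kuz}, we pass to the dual linear system, which consists of binary forms $h$ of degree $k-2g-4\le 3$. The main step is Proposition \ref{prop.local}, which shows that the dual model is toric near a simple root of $h$, however many points collide there. We can therefore continue crossing walls until $h$ has distinct roots. What remains is a twisted quotient of a toric variety by a finite group.

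\subsection{Further directions}
The proof needs a marked point in order to avoid strictly semistable sextics, so it does not cover $n=0$. Section \ref{sec.res} applies in every genus. In genus three, however, a cusp carrying most of the marked points can be stable, and the argument of Section \ref{sec.proof} would have to be changed.

\begin{remark}[Remark on the ground field]
We work over $\C$, and all derived categories are those of the stacks, not of their coarse spaces.
\end{remark}

\section{Background on wall-crossing}

A \emph{Landau--Ginzburg model} $(X,W)$ is a smooth stack $X$ with a $\Gm$-action, called the grading, and a function $W$ of weight one. We write $\D(X,W)$ for the idempotent complete category of graded factorizations of $W$ \cite{BFK,Hir}. It depends only on a neighborhood of the critical locus of $W$. If $W=0$ and the grading is trivial, it is $\D^b(X)$. We call $(X,W)$, or $X$ itself, \emph{exceptional} if this category has a full exceptional collection, possibly empty.

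\begin{prop}[Kn\"orrer periodicity \cite{Isi,Shi,Hir}]\label{prop.knorrer}
Let $Y\to X$ be an affine bundle on whose fibers $W$ is affine linear. Suppose that the linear part of $W$, a section of a vector bundle on $X$, vanishes transversely along $X_0$. Then $\D(Y,W)\cong\D(X_0,W)$.
\end{prop}

The functor is pullback to $Y|_{X_0}$ followed by pushforward. The references treat vector bundles, but the assertion is local on $X$, where it is the usual periodicity.

We normalize weights of line bundles at fixed points so that $\O(\{u=0\})$ has the weight of the coordinate $u$. A point is then semistable when the weight is nonnegative at each of its limits under one-parameter subgroups.

A \emph{wall} is a Landau--Ginzburg model $(X,W)$ with a good moduli space and a line bundle $\ell$, such that every infinite stabilizer has identity component $\Gm$ acting nontrivially on $\ell$. Let $X_\pm$ be the semistable loci of $\ell^{\pm1}$ relative to the good moduli space. The components $F$ of the locus with infinite stabilizers are smooth $\Gm$-gerbes, called the \emph{centers}. Orient $\Gm$ so that $\ell$ has positive weight along $F$, and let $\mu_F$ be the weight of $\omega_X^{-1}$.

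\begin{prop}[{\cite[Theorem 3.5.2]{BFK}, \cite{HL,Bal}}]\label{prop.wall}
If all $\mu_F\ge0$, then $\D(X_+,W)$ has a semiorthogonal decomposition into $\D(X_-,W)$ and, for each $F$, $\mu_F$ weight components of $\D(F,W)$.
\end{prop}

We call a center exceptional if all of its weight components are. Equivalently, the Deligne--Mumford stack obtained by removing the zero section from $\ell|_F$ is exceptional.

\begin{lem}\label{lem.lift}
Let $(\cS,\ell)$ be a wall and let $\pi\colon Y\to\cS$ be representable and quasi-projective. Let $(Y,W)$ be a Landau--Ginzburg model whose critical locus is proper over $\cS$. Then $\D(\pi^{-1}\cS_+,W)$ and $\D(\pi^{-1}\cS_-,W)$ are joined by a sequence of walls oriented by $\ell$. Near their critical loci, the centers are the components of the locus in $Y$ with infinite stabilizers.
\end{lem}
\begin{proof}
Embed $Y$ as an open substack of a stack $\overline Y$ which is projective over $\cS$, with relatively ample bundle $A$. For $\pm t\gg0$ the semistable locus of $A\otimes\ell^t$ is the preimage of $\cS_\pm$. It changes at finitely many $t$, and each fixed component is semistable for exactly one $t$. At such a $t$, the critical locus and $\overline Y\setminus Y$ are disjoint and closed. Hence they have disjoint images in the good moduli space of the semistable locus. Removing the preimage of the second image gives a wall which contains all semistable critical points.
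\end{proof}

The next two lemmas use the minimal model program, as in \cite{Kaw,BFK}.

\begin{lem}\label{lem.points}
For general weights $w=(w_1,\dots,w_j)$, the GIT quotient $Q(w)$ of $(\Pro^1)^j$ by $\PGL_2$ is exceptional.
\end{lem}
\begin{proof}
Decrease all weights at the same rate. Each wall is oriented by the anticanonical bundle and has a point as its center. Eventually either the quotient becomes empty or one weight reaches zero. Just before the latter happens, the quotient is a $\Pro^1$-bundle over a quotient with $j-1$ points.
\end{proof}

\begin{lem}\label{lem.toric}
Let $P_0$ be a product of projective lines, $P$ a smooth toric Deligne--Mumford stack, and $q$ a nondegenerate quadratic form on $\Aff^j$. Let $\chi\colon\Gamma\to\Gm$ be a surjective homomorphism with finite kernel. Let $\Gamma$ act on $P$, on each factor of $P_0$, and linearly on $\Aff^j$. Assume one of the following.
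\begin{enumerate}
\item $P$ is projective, $w=0$, and $\Gamma$ normalizes the torus, acting on its lattice by $\pm1$.
\item $w\colon P\to\Aff^1$ is a projective toric morphism vanishing to order at most two along each divisor, and $\Gamma$ acts on $P$ through the torus.
\end{enumerate}
If $w$ and $q$ have weight $\chi$, then the category of $\Gamma$-equivariant factorizations of $w+q$ on $P_0\times P\times\Aff^j$ has a full exceptional collection.
\end{lem}
\begin{proof}
Passing to a finite central extension of $\Gamma$ only adds direct summands, so the projective bundle formula removes $P_0$.

Suppose that $P$ has dimension zero in case (1), or one in case (2). Then either there are no critical points, or the function is a nondegenerate quadratic form. In the latter case we get the category of equivariant Clifford supermodules. It is semisimple, with finitely many simple objects up to shift. These are exceptional because $[2]$ is the twist by $\chi$, which has infinite order.

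Otherwise write the polyhedron of $P$ as $\{m:\langle m,v_\nu\rangle\ge -c_\nu\}$, where the $c_\nu$ are general subject to being $\Gamma$-invariant. Replace $c_\nu$ by $c_\nu-t$. This varies the Cox quotient in the direction of the canonical bundle, and the quotient is empty for $t\gg0$. Consider a semistable point at which the coordinates in a set $A$ vanish. The equations $\langle m,v_\nu\rangle=t-c_\nu$, $\nu\in A$, have a solution, and the dimension of the stabilizer is the number of independent relations among these $v_\nu$. If no two elements of $A$ are exchanged by $\Gamma$, genericity allows at most one relation. If $A$ contains an exchanged pair $v_\nu,-v_\nu$, then $t=c_\nu$, and genericity allows no further relation. Thus we only meet walls, and they have $\mu_F>0$. Their centers satisfy the same hypotheses in smaller dimension, so we conclude by induction.
\end{proof}

\section{Crepant resolutions of fiber powers of curves}\label{sec.res}

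Let $Y\to\cS$ be a smooth surface, or a family of reduced curves with planar singularities. Define
\[Z_k(Y)\subset\prod_{1\le i\le j\le k}\Hilb^{j-i+1}(Y/\cS)\]
to be the closure of the locus of distinct smooth points $p_1,\dots,p_k$, embedded by the subschemes $\{p_i,\dots,p_j\}$. The product is taken over $\cS$. We write $\xi$ for the subscheme of length $k$. The points supported at one point of $Y$ form a \emph{cluster}. Locally, $Z_k$ is the fiber product of the corresponding spaces for the clusters in all the cases used below. A family of curves is \emph{versal} if its base maps smoothly to the product of the deformation spaces of the singularities of each fiber.

\subsection{Smoothness}
The $m$-th fiber power of the family $xy=v$ is the affine toric variety of the cone over the cube $[0,1]^m$. Along the divisor of a vertex $\alpha$, the functions $v$ and $x_i$ vanish to orders $1$ and $\alpha_i$. Put $|\alpha|=\sum\alpha_i$. The hyperplanes $\alpha_i+\dots+\alpha_j\in\Z$ cut the cube into unimodular simplices, called \emph{alcoves} \cite{Sta}. Let $R_m$ be the resulting small resolution. The following computation is essentially due to Ran \cite{Ran}.

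\begin{lem}\label{lem.node}
For the family $xy=v$ we have $Z_m=R_m$.
\end{lem}
\begin{proof}
Let $U=\prod(x-x_i)$. On the toric open set given by $j\le|\alpha|\le j+1$, the functions $u=x_1\cdots x_m/v^j$ and $u'=v/u$ are regular. The $l$-th elementary symmetric function of the $x_i$ vanishes to order at least $l-m+|\alpha|$ along the divisor $\alpha$. Substituting $x^{-1}=y/v$, we see that
\[U/x^j=x^{m-j}+\dots\pm uy^j,\qquad u'U/x^{j+1}=u'x^{m-j-1}+\dots\pm y^{j+1}\]
have regular coefficients. They define a flat family of subschemes with basis $y^j,\dots,1,\dots,x^{m-j-1}$. Conversely, $u$ and $u'$ are regular on the chart of the Hilbert scheme where these monomials form a basis.

Applying this to every interval of indices gives a proper birational morphism $R_m\to Z_m$. The coordinates of each alcove chart are among the functions $u,u'$ for the various intervals. Hence the inverse is regular.
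\end{proof}

Call a point of $Z_k$ \emph{nodal} if each cluster of $\xi$ lies on a smooth or nodal curve germ in the ambient surface. This holds whenever all clusters have at most four points. Indeed, an ideal of colength at most four contains either an element of order one or a pencil of quadratic leading forms, and such a pencil has a nondegenerate member.

\begin{lem}\label{lem.smooth}
For a smooth surface $\Sigma$, the nodal locus $B_k\subset Z_k(\Sigma)$ is open and smooth, and $\omega_{B_k}\otimes\det H^0(\O_\xi)=\bigotimes p_i^*\omega_\Sigma$. Let $\cC\to\cS$ be a versal family with local equation $e$. Near a nodal point, $Z_k(\cC)$ is the transverse zero locus of $e|_\xi$ in $B_k\times\cS$. In particular it is smooth there, and crepant over $\cC^k$.
\end{lem}
\begin{proof}
We may take $\Sigma=\Aff^2$. The polynomials of large degree vanishing on $\xi$ form a vector bundle over $Z_k(\Sigma)$. Over the reduced curves its total space is $Z_k$ of the universal plane curve. By Lemma \ref{lem.node}, it is smooth and crepant over the fiber power wherever the curve is at worst nodal along $\xi$. This proves openness and smoothness, and adjunction gives the formula for $\omega_{B_k}$.

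A vector field $\partial$ defined near $\xi$ lifts to $B_k$, and the derivative of $e|_\xi$ along the lift is $\partial e|_\xi$. These derivatives span the image of the Jacobian ideal in $\O_\xi$. By versality, the directions along $\cS$ span the quotient. This proves transversality. Flows of vector fields keep distinct points distinct. So the implicit function theorem also shows that distinct points are dense in the zero locus, which is therefore $Z_k(\cC)$. Crepancy follows by adjunction.
\end{proof}

\subsection{Comparison with Hassett stacks}
Let $\cC\to\cS$ be the universal curve over a Hassett stack \cite{Has}. Let $H_k$ be the Hassett stack with $k$ additional points of very small weight. It is the small resolution of $\cC^k$ given at each node by the hyperplanes $\alpha_i=\alpha_j$.

\begin{prop}\label{prop.flop}
There is an equivalence $\D^b(H_k)\cong\D^b(Z_k(\cC))$.
\end{prop}
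\begin{proof}
Let $X\to\cC^k$ be the canonical Artin stack \cite{Sat} of this toroidal embedding. It is smooth, and \'etale locally it is the Cox quotient stack of a product of cones over cubes and an affine space. Its canonical bundle is pulled back from $\cC^k$.

Let $\Delta_{ij}$ be the diagonal divisors. The function $x_i-x_j$ shows that locally $-\sum q_{ij}\Delta_{ij}$ is equivalent to the toric divisor with coefficients $q(\alpha)=\sum q_{ij}\alpha_i\alpha_j$. Up to linear terms, the forms
\[\sum_{i<j}(\alpha_i-\alpha_j)^2\qquad\text{and}\qquad\sum_{i\le j}(\alpha_i+\dots+\alpha_j)^2\]
are of this type. Their semistable loci are $H_k$ and $Z_k(\cC)$. It suffices to show that a general path between them only meets walls, because then all $\mu_F$ vanish.

Consider a point at which the coordinates in a set $A$ of vertices of one cube vanish. Filter the ring of functions on $A$ by degree, and let $\bigoplus E_j$ be the associated graded ring. The stabilizer has dimension $\sum_{j\ge2}\dim E_j$. Semistability forces $q|_A$ to be affine, which is a condition of codimension $\dim E_2$ on $q$. Suppose that $\dim E_2\le 1$. Then $\alpha_i\alpha_j$ and $\alpha_i\alpha_l$ are linearly dependent in $E_2$. Since all squares $\alpha_j^2$ vanish in $E_2$, we get $\alpha_i\alpha_j\alpha_l=0$ in $E_3$. So $E_3=0$. Clusters at different nodes involve disjoint sets of the $q_{ij}$. Hence stabilizers of dimension at least two occur only in codimension two in the space of forms $q$.
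\end{proof}

\subsection{Fixed loci}
A \emph{polydiagonal} is a locus defined by equalities among coordinates.

\begin{lem}\label{lem.fixed}
Let $\Gm$ act on $\Aff^2$ with weights $(w_x,w_y)$, and consider its fixed locus in $Z_k(\Aff^2)$.
\begin{enumerate}
\item If $w_x=0\ne w_y$, each irreducible component maps isomorphically onto a polydiagonal in $(\Aff^1)^k$.
\item If $w_xw_y<0$, the fixed locus is finite and consists of monomial ideals.
\item Let $0<w_x<w_y$ and $k\le4$. The fixed locus is finite unless $e=w_y/w_x$ is an integer. A smooth connected closed subvariety of it which is stable under $\Gm^2$ is a point, $\Pro^1$, or $\Pro^1\times\Pro^1$. If $\xi$ is not constant on this subvariety, then the subvariety maps isomorphically to the closure of the curve of ideals $(y-cx^e,x^k)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A fixed subscheme has the form $\bigoplus y^l\O_{D_l}$ for divisors $D_0\ge D_1\ge\cdots$ on the $x$-axis. At a general point of a component the clusters can be translated independently. Each $D_l$ is then a fixed combination of their positions, and this formula extends over the whole polydiagonal.

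(2) The support is the origin, where every homogeneous polynomial is a monomial times a unit.

(3) A homogeneous ideal containing an element of order one is $(x,y^l)$ or $(y-cx^e,x^l)$, with $c=0$ unless $e$ is an integer less than $l$. Any other homogeneous ideal of colength at most four lies between $(x,y)^3$ and $(x,y)^2$, and so is monomial. Thus the fixed locus in $\Hilb^l$ has at most one component of positive dimension. It is a $\Pro^1$, and occurs only for $l\ge3$. If $\xi$ varies, then it is generically curvilinear and determines its subschemes. Otherwise only the two subschemes of length three can vary, and we get a torus stable subvariety of $\Pro^1\times\Pro^1$.
\end{proof}

\section{The derived categories of stacks of pointed binary forms}\label{sec.forms}

Fix $g\in\{1,2\}$ and $1\le k\le9$. Let $N=\O_{\Pro^1}(g+1)$, let $\Sigma$ be its total space with tautological section $y$, and put $V=H^0(N^2)$. Let $G=\GL_2/\mu_{g+1}$ be the automorphism group of $(\Pro^1,N)$. The curves $y^2=f$ form a versal family $\cC$ over $[(V\setminus0)/G]$. Let $x_i\in\Pro^1$ be the image of $p_i$, and let $U=\prod(x-x_i)$.

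Choose general weights $w_1,\dots,w_k$ close to $1$. A set of points is \emph{light} if it carries less than half of the total weight. A light set has at most four elements, and no more than its complement. Let $X_{g,k}\subset Z_k(\cC)$ be the open substack on which every root of $f$ has multiplicity at most $g+1$, and the points over each root of multiplicity $g+1$ form a light set.

\begin{thm}\label{thm.forms}
The stack $X_{g,k}$ is exceptional.
\end{thm}

The proof occupies this section. Let $Y$ be the space of triples $(b,\rho,f)$ with $b\in B_k$, $\rho\in H^0(N^2|_\xi)^*$ and $f\in V$. We give it the function
\[W=\rho(y^2-f),\]
and let the grading scale $\rho$. By Lemma \ref{lem.smooth}, the canonical bundles of $Y$ and of the nodal locus of $Z_k(\cC)$ are both $\bigotimes x_i^*(\omega_{\Pro^1}\otimes N)\otimes\det V^*$.

Consider a rational cocharacter of the diagonal torus of $G$. Let $\epsilon$ be its weight on $x$, and let $\gamma$ be the sum of its weights on the fibers of $N$ at $0$ and $\infty$. Suppose that $a$ of the $x_i$ equal $0$ and the other $a'$ equal $\infty$. Then the anticanonical bundle has weight
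\begin{equation}\label{eq.mu}
\frac{g-1}{2}(a'-a)\,\epsilon+\Bigl(2g+3-\frac k2\Bigr)\gamma .
\end{equation}

\subsection{Decreasing the weight of $f$}\label{sec.step1}
Consider GIT for $\PGL_2$ on $\Pro(V)\times(\Pro^1)^k$ with weights $(t,w_1,\dots,w_k)$. For $t\gg0$ the preimage of the stable locus in $Z_k(\cC)$ is $X_{g,k}$. For small $t>0$ it is the locus $X'$ where the configuration $(x_i)$ is stable.

A root of multiplicity at least three carries at least half the weight of $f$. At a semistable point, the points over such a root therefore form a light set. So $Z_k(\cC)$ is smooth over the semistable locus for every $t$, and Lemma \ref{lem.lift} applies.

At a wall, $f$ has roots of multiplicities $m>m'$ at $0$ and $\infty$, with $m+m'=2g+2$. A light set of $a$ points lies over $0$, and the others lie over $\infty$. The cocharacter oriented by $\O_{\Pro(V)}(1)$ has $\epsilon=1$ and $\gamma=(m-m')/2$, so \eqref{eq.mu} is positive. A fixed component is a product $F_0\times F_\infty$.

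At $0$ the weights on $(x,y)$ are proportional to $(2,m)$, where $3\le m\le 6$. If $m$ is odd, $F_0$ is a point by Lemma \ref{lem.fixed}(3). If $m$ is even, then $x^m$ vanishes on the cluster. The equation of the curve becomes $y^2|_\xi=0$, which is $\Gm^2$-invariant. By the same lemma, $F_0$ is a product of projective lines.

If $m'\le1$, then $F_\infty$ is a point. If $m'=2$, then $F_\infty$ is a projective toric stratum of $R_{a'}$, fixed by the cocharacter given by the center of the cube. The exchange of the two branches acts by $\alpha_i\mapsto1-\alpha_i$. So it acts by $-1$ on the lattice of any such stratum that it preserves.

By Lemma \ref{lem.toric} all centers are exceptional. It remains to prove that $X'$ is exceptional.

\subsection{The wall $f=0$}\label{sec.step2}
Let $\bar\rho$ be the pullback of $\rho$ to $H^0(N^2|_U)$.

\begin{lem}\label{lem.crit}
The critical locus of $W$ on $Y$ is contained in the set $K$ defined by
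\[(y^2-f)|_\xi=0,\qquad\rho(y\O_\xi)=0,\qquad f=0\ \text{ or }\ \rho=0.\]
If $K$ is formed over all of $Z_k(\Sigma)$, then $(b,\rho,f)\mapsto((x_i),\bar\rho,f)$ is proper on $K$.
\end{lem}
\begin{proof}
The first condition comes from varying $\rho$, and the second from the vector fields $u\partial_y$. The third follows from the transversality in Lemma \ref{lem.smooth}. Since $\O_U\to\O_\xi/y\O_\xi$ is surjective, $(b,\rho,f)\mapsto(b,\bar\rho,f)$ is a closed embedding on $K$. Finally, the points of $\xi$ lie on $y^2=f$, which is finite over $\Pro^1\times V$.
\end{proof}

By Serre duality, $\rho$ vanishes on $V$ if and only if
\[\bar\rho(u)=\Res_U\frac{hu\,dx}{U}\]
for a binary form $h$ of degree $d=k-2g-4\le3$. Here $\Res_U$ is the sum of the residues at the $x_i$. Let $Y^\vee$ be the space of pairs $(b,\rho)$ for which this holds with $h\neq0$. It is empty if $d<0$.

\begin{lem}\label{lem.transverse}
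Where $\bar\rho\neq0$, the equations $\rho|_V=0$ on $(b,\rho)$ are transverse. So are the equations $\rho|_{V\oplus yH^0(N)}=0$.
\end{lem}
\begin{proof}
Suppose that the function $\rho(ey-f)$ has zero derivative at a point of $Y^\vee$, where $e\in H^0(N)$ and $f\in V$. The vector fields $u(x)\partial_y$ give $\bar\rho(ue)=0$ for all $u$. So $U$ divides $eh$, and $e=0$ for degree reasons. Varying $\rho$ now gives $f|_\xi=0$, so $U$ divides $fh$. This product has degree $k-2$, so $f=0$.
\end{proof}

Restrict to stable configurations $(x_i)$, over which all points of $Z_k(\Sigma)$ are nodal. The stack of triples $((x_i),\bar\rho,f)$ modulo $G$ is a wall for the central $\Gm$ which scales $y$. Its sides are $f\ne0$ and $\bar\rho\ne0$. By Lemma \ref{lem.crit} we may lift this wall to $[Y/G]$. By Proposition \ref{prop.knorrer}, the categories of the two sides are $\D^b(X')$ and that of $([Y^\vee/G],\rho(y^2))$. Formula \eqref{eq.mu}, with $\epsilon=0$ and $\gamma=2$, gives $\mu_F=4g+6-k>0$.

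On a center we have $f=0$ and $\O_\xi=\bigoplus y^l\O_{D_l}$, and $\rho$ is a functional on $y^2\O_{D_2}$. If $D_2\ne0$ there are no critical points. If $D_2=0$, Lemma \ref{lem.fixed}(1) identifies the center with $Q(w')\times B\Gm$, where $w'$ is obtained by adding up the weights in each cluster. This is exceptional by Lemma \ref{lem.points}.

We are reduced to the model $([Y^\vee/G],\rho(y^2))$ over stable configurations, and we may assume that $d\ge0$.

\subsection{The dual model near a simple root}
We now work in $\Aff^2$, with $m\ge1$ points and $h=x$. Let $Y_m^\vee$ be the scheme of pairs $(b,\rho)$, with $b\in B_m$ and $\rho\in H^0(\O_\xi)^*$, such that
\[\rho(u)=\Res_U\frac{xu\,dx}{U}\qquad\text{for all }u\in\C[x].\]
For $M\ge m-1$, let $Y^\vee_{m,M}$ be the affine bundle over $Y_m^\vee$ of polynomials $\phi$ of degree at most $M$ such that
\[\rho(yu)=\Res_U\frac{\phi u\,dx}{U}\qquad\text{for all }u\in\C[x].\]
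In particular $Y^\vee_{m,m-1}=Y^\vee_m$.

The function $w=v^2/x_1\cdots x_m$ is a morphism $R_m\to\Pro^1$, because no alcove crosses the hyperplane $|\alpha|=2$. Put $R'_m=w^{-1}(\Aff^1)$.

\begin{prop}\label{prop.local}
There is an isomorphism $Y^\vee_{m,M}\cong R'_m\times\Aff^M$, under which $v=\phi(0)$ and $\Aff^M$ records the other coefficients of $\phi$. Moreover
\begin{equation}\label{eq.W}
\rho(y^2)=(-1)^{m+1}w-\Res_\infty\frac{\phi^2\,dx}{xU}.
\end{equation}
\end{prop}
\begin{proof}
The equations of $Y^\vee_m$ are indexed by the polynomials $u$ of degree less than $m$. Suppose that the equation for some $u\ne0$ has zero derivative in $\rho$. Then $u|_\xi=0$, so $U$ divides $xu$, and we may take $u=U/x$. Translating $(b,\rho)$ by $\tau$ in the $x$-direction changes the value of this equation to
\[-\tau\Res_U\frac{u(x+\tau)\,dx}{U}=-\tau.\]
Thus $Y^\vee_m$ is smooth. The equations can be solved by varying $\rho$ and translating, so the locus where the $x_i$ are distinct is dense. On that locus
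\begin{equation}\label{eq.rho}
\rho(u)=\sum_i\frac{x_i\,u(p_i)}{U'(x_i)}\qquad\text{for all }u\in\C[x,y],
\end{equation}
and the $p_i$ lie on the curve $xy=\phi(x)$. The residue theorem now gives \eqref{eq.W}.

The substitution $y'=y-(\phi-v)/x$ turns this curve into $xy'=v$. By Lemma \ref{lem.node}, forgetting $\rho$ gives a birational morphism $Y^\vee_{m,M}\to R_m\times\Aff^M$. The last term of \eqref{eq.W} is a polynomial in the $x_i$ and the coefficients of $\phi$. So $w$ is regular on $Y^\vee_{m,M}$, and the image lies in $R'_m\times\Aff^M$.

To construct the inverse we must show that \eqref{eq.rho} is regular on $R'_m\times\Aff^M$. Where $v\ne0$, it is a divided difference of a function of $x$ which is regular at the $x_i$. Along the toric divisor $\alpha$, the factor $x_i/U'(x_i)$ has order $0$ if $\alpha_i=0$, and order $2-|\alpha|\ge0$ if $\alpha_i=1$. So there are no poles.
\end{proof}

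Let $\widetilde R_m$ be the toric variety given by the alcoves of the simplex $\{\alpha_i\ge0,\ |\alpha|\le2\}$. It is a projective crepant resolution of
\begin{equation}\label{eq.orb}
\{v^2=wx_1\cdots x_m\}=\Aff^{m+1}/\mu_2^m,\qquad x_i=\eta_i^2,\quad w=\eta_0^2,\quad v=\eta_0\cdots\eta_m.
\end{equation}
It is obtained from $R'_m$ by adding the divisors of the vertices $2e_i$. Such a vertex belongs to a single alcove, whose other vertices are $e_i$ and the $e_i+e_j$. On that chart $w$ is the coordinate belonging to $e_i$. Hence replacing $R'_m$ by $\widetilde R_m$ adds no critical points.

If $h=1$ instead, then $\O_U\to\O_\xi$ is injective. Hence $\xi$ is cut out by $U$ and $y-\phi(x)$ with $\deg\phi<m$. In this case $\rho(y^2)=\Res_U\phi^2dx/U$ is a nondegenerate quadratic form in $\phi$.

\subsection{Increasing the weight of $h$}\label{sec.step3}
Consider GIT for $\PGL_2$ on $\Pro^d\times(\Pro^1)^k$, giving $h$ the weight $t$. Small $t>0$ gives the model reached in Section \ref{sec.step2}. We now increase $t$.

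By Lemma \ref{lem.transverse}, a critical point of $Y^\vee$ lifts to a critical point of $Y$, so it lies in $K$. Consider any point of $K$ with $\bar\rho$ given by $h$, and write $\O_\xi/y\O_\xi=\O_{U_0}$. Since $\bar\rho$ factors through $\O_{U_0}$, the polynomial $U/U_0$ divides $h$. This is the characteristic polynomial of $x$ on $y\O_\xi$, so $hy$ vanishes on $\xi$. Hence every cluster is nodal, except perhaps over a multiple root of $h$. Since $d\le3$, a multiple root carries more than half the weight of $h$. At a semistable point, the points over it are therefore light. So $K$ lies over $B_k$ for every $t$, the critical locus is proper, and Lemma \ref{lem.lift} applies.

At a wall, $h$ has roots of multiplicities $r>r'$ at $0$ and $\infty$, with $r+r'=d$. A light set of $a$ points lies over $0$, and the others lie over $\infty$. The cocharacter fixing $h\,dx/U$, oriented towards smaller $t$, has $\epsilon=-1$ and $\gamma=(a'-a+r-r')/2$. So \eqref{eq.mu} equals
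\[\frac12\Bigl(g+4-\frac k2\Bigr)(a'-a)+\frac12\Bigl(2g+3-\frac k2\Bigr)(r-r')>0.\]
A fixed component is a product of two factors, one at $0$ and one at $\infty$. The function $W$ is the sum of their contributions. We list the possible factors.

\emph{No root.} The factor is a vector space with a nondegenerate quadratic form.

\emph{A simple root with $m\ge1$ points.} By Proposition \ref{prop.local}, we may take the factor to be a fixed component of $\widetilde R_m\times\Aff^{m-1}$. All $x_i$ vanish on it. The last term of \eqref{eq.W} is then the coefficient of $x^m$ in $\phi^2$, a nondegenerate form on $\Aff^{m-1}$. This form is invariant, so it remains nondegenerate on the fixed subspace. A fixed component of $\widetilde R_m$ is a toric stratum which is projective over the $w$-line. On it, $w$ is either zero or vanishes to order at most two along each divisor.

\emph{A multiple root.} This root is at $0$, and $a\le4$. The weights of $(x,y)$ are proportional to $(2,a-r-1)$, and $\rho$ is a functional on the weight space of $y^2$ in $\O_\xi$. There are three cases.
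\begin{enumerate}
\item Let $a\le r$. By Lemma \ref{lem.fixed}(2), $b$ is an isolated fixed point. The weight space consists of multiples of $y^2$. The factor is a point if $y^2|_\xi=0$, and has no critical points otherwise.
\item Let $a=r+1$. By Lemma \ref{lem.fixed}(1), $b$ moves in a polydiagonal of a power of the $y$-axis, and $\rho$ is a functional on $\O_{D_0}$ with $\rho(1)=1$. If $\deg D_0\ge3$ there are no critical points. If $D_0=[y_1]$ the function is $y_1^2$. If $D_0=[y_1]+[y_2]$ it is $(y_1+y_2)\rho(y)-y_1y_2$. This form is nondegenerate, and so is its restriction to $y_1=y_2$.
\item Let $a=4$ and $r=2$. The weight space is spanned by $x$ and $y^2$, and $\rho(x)=1$. There are no critical points unless $y^2=cx$ in $\O_\xi$, in which case the function is $c$. Apply Lemma \ref{lem.fixed}(3) with $x$ and $y$ exchanged. If $\xi$ varies, then $c$ is a coordinate and has no critical points. Otherwise $\xi$ is monomial, $c=0$, and the factor is a product of projective lines.
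\end{enumerate}

At most one root is simple. So every center either has no critical points or is covered by Lemma \ref{lem.toric}. It remains to treat $t\gg0$.

\subsection{The last chamber}\label{sec.step4}
If $d=1$ the stable locus is now empty, and we are done. So let $d\in\{0,2,3\}$. The roots of $h$ are distinct.

Let $H^0(N)$ act on $\Sigma$ by translating $y$. Completing the square identifies $[Y/G]$ with the quotient by $G\ltimes H^0(N)$ of the space of $(b,\rho,e,f)$, where $e\in H^0(N)$, with the function $\rho(y^2+ey-f)$. Apply Proposition \ref{prop.knorrer} to $(e,f)$, using Lemma \ref{lem.transverse}. We may thus replace $Y^\vee$ by the locus where $\rho$ also vanishes on $yH^0(N)$, modulo translations. On this locus
\[\rho(yu)=\Res_U\frac{\phi u\,dx}{U}\]
for a binary form $\phi$ of degree $d+g+1$. Translation by $\tau$ adds $h\tau$ to $\phi$. So it acts freely, and the class of $\phi$ is recorded by its values $v_z$ at the $d$ roots $z$ of $h$. By the residue theorem,
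\[W=-\sum_z\Res_z\frac{\phi^2\,dx}{hU}.\]

Near a root with a cluster of $m$ points, choose a coordinate $x$ vanishing at the root. After multiplying $\rho$ by a unit, the defining conditions are those of $Y^\vee_{m,m}$. The polynomial of degree $m$ is the remainder of $x\phi/h$ modulo $x$ times the local factor of $U$. Away from the roots, $\phi$ determines $b$ and $\rho$.

Proposition \ref{prop.local} therefore describes our model as follows. Start with the vector bundle with coordinates $v_z$ over the stack of pairs $((x_i),h)$. For each root $z$, perform the toric modification $R'_k\to\Aff^{k+1}$ along the divisors $x_1=z,\dots,x_k=z$ and $v_z=0$. As before we may use $\widetilde R_k$ in place of $R_k'$.

The variety $\widetilde R_k$ and the orbifold $[\Aff^{k+1}/\mu_2^k]$ of \eqref{eq.orb} are two chambers of one Cox quotient. A general path joins them by walls with $\mu_F=0$. We cross these walls for all roots at once, which respects permutations of the roots. Each center lies over some divisor $x_i=z$, with $i$ depending only on the wall. So the centers belonging to different roots are disjoint, and Proposition \ref{prop.wall} gives equivalences.

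Let $\mathcal T$ be the square root stack of $[(\Pro^d\times(\Pro^1)^k)^s/G]$ along the divisors $x_i=z$. Modulo the grading, our model has become a sum of line bundles $L_z$ on $\mathcal T$, with a nondegenerate diagonal quadratic form. The central $\Gm\subset G$ acts on each $L_z$ with weight one, and the bundles $L_z^2$ are isomorphic.

If $d=0$, then $\mathcal T=Q(w)\times B\Gm$. The function is the zero section of a line bundle of weight two, so the category consists of two copies of $\D^b(Q(w))$.

If $d=2$ or $3$, then $\mathcal T$ is a $\Gm$-gerbe over the quotient of a smooth projective toric variety $P$ by a finite group.
\begin{itemize}
\item For $d=3$, the root stack of $\Pro^1$ at three points is $[\Pro^1/\mu_2^2]$. So $P=(\Pro^1)^k$, and the group acts on each factor.
\item For $d=2$, put the roots at $0$ and $\infty$. Then $P$ is a GIT quotient of $(\Pro^1)^k$, with coordinates $\sqrt{x_i}$, by $\Gm$. The group acts by signs and by simultaneous inversion.
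\end{itemize}
Since $P$ is simply connected, the $L_z$ become isomorphic over $P$, and they trivialize the gerbe there. The model is therefore a quotient $[(P\times\Aff^d)/\Gamma]$ of the kind treated in Lemma \ref{lem.toric}. This completes the proof of Theorem \ref{thm.forms}. \qed

\section{The derived categories of the genus one strata}

Let $\cW\to\Aff^2$ be the family of Weierstrass cubics $y^2=x^3+c_4x+c_6$, with section $q$ at infinity. The group $\Gm$ acts on $(x,y,c_4,c_6)$ with weights $(2,3,4,6)$.

\begin{prop}\label{prop.one}
For $1\le r\le9$, the part of $[Z_r(\cW)/\Gm]$ lying over $\Mbar_{1,1}$ is exceptional.
\end{prop}
\begin{proof}
By Proposition \ref{prop.flop}, it is derived equivalent to the Hassett stack of genus one with $r+1$ points of total weight at most one. Let $\cC'$ be the universal curve over the analogous stack of curves with two points $p_0,p_1$. A second application of Proposition \ref{prop.flop} brings us to $Z_{r-1}(\cC')$.

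The pencil $|p_0+p_1|$ identifies the base of $\cC'$ with the stack of pairs $(f,p_1)$, where $f$ is a binary quartic with at most double roots and $p_1$ is a smooth point of $y^2=f$. So $Z_{r-1}(\cC')$ is defined in the same way as $X_{1,r}$, but with $w_1$ much larger than the other weights. Move the weights along a general path until they are nearly equal. At each wall $f$ has two double roots, and \eqref{eq.mu} vanishes. Lemma \ref{lem.lift} and Theorem \ref{thm.forms} finish the proof.
\end{proof}

\begin{remark}
The following numerical check is not used in the proof. The inertia stack of the stack in Proposition \ref{prop.one} has Euler characteristic $r!/2+4^r/2+15\cdot2^{r-2}+4\cdot3^{r-1}+4$. For $r=9$ this is $340680$. Sections \ref{sec.step1}, \ref{sec.step2}, \ref{sec.step3} and \ref{sec.step4} contribute $54104$, $113432$, $76316$ and $96828$ objects, which have the same sum.
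\end{remark}

\begin{prop}\label{prop.five}
Let $r\le5$. Any smooth GIT quotient stack of $Z_r(\cW)$ by $\Gm$ without strictly semistable points is exceptional.
\end{prop}
\begin{proof}
Identify $\cW$ with its compactified Jacobian, and let $\mathcal G$ be its smooth locus. The Abel maps of the subschemes $\{p_{i+1},\dots,p_j\}$ define a morphism
\[Z_r(\cW)\longrightarrow\prod_{0\le i<j\le r}\cW\]
over $\Aff^2$. It is finite, because it determines the $p_i$ and because the Hilbert--Chow map is finite on each fiber of an Abel map. Hence the normalization $F_r$ of $Z_r(\cW)$ is that of the closure of the tuples $(s_j-s_i)$ with $s_0,\dots,s_r\in\mathcal G$. We may work with $F_r$. It has finitely many fixed points.

For $r\le4$, $F_r$ is smooth by Lemma \ref{lem.smooth}, and its anticanonical bundle is trivial of weight $10-r$. The open subset of $F_5$ where some $s_j-s_i$ lies in $\mathcal G$ is isomorphic to $F_4\times_{\Aff^2}\mathcal G$. So the same statements hold for $F_5$, except over the point $o$ at which every coordinate is the cusp.

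Now shift the linearization until the quotient is empty. Each smooth fixed point gives a wall with $\mu_F=10-r>0$. This settles $r\le4$.

For $r=5$, the points attracted to $o$ form a dense open affine cone in $F_5$. So its vertex gives the last wall, and the last nonempty quotient is that of the punctured cone. Lekili and Polishchuk \cite{LP} construct an affine cone $U_6$ which parametrizes genus one curves $C$ with a differential and distinct smooth points $s_0,\dots,s_5$. Each $C$ is smooth, a cycle of rational curves, or an elliptic $l$-fold curve, and every component is marked. They show that $[(U_6\setminus0)/\Gm]\cong\Gr(2,5)$.

Send $s_j$ to the Weierstrass model of $(C,s_i)$. This maps $U_6$ birationally to the image of our cone in $\prod\cW$. The preimage of $o$ consists of elliptic $l$-fold curves with one point on each branch, so it is the vertex. Hence the map is finite. The last quotient is therefore $\Gr(2,5)$, which is exceptional by \cite{Kap}.
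\end{proof}

\section{Proof of Theorem \ref{thm.main}. The derived category of the moduli stack $\Mbar_{2,n}$}\label{sec.proof}

\subsection{Reduction to light points}
Increase the weights of a Hassett stack along a general path. When the total weight of a set $I$ passes $1$, the stack is blown up along the locus where the points of $I$ coincide \cite[Section 4]{Has}. This locus is a Hassett stack with $n-|I|+1$ points. By Orlov's blow-up formula, induction on $n$ and Proposition \ref{prop.flop}, the existence statements of Theorem \ref{thm.main} follow from the next result.

\begin{prop}\label{prop.two}
Let $\cC$ be the universal curve over $\Mbar_2$. Then $Z_n(\cC)$ is exceptional for $1\le n\le9$.
\end{prop}

We prove this in Sections \ref{sec.pol} and \ref{sec.centers} for $n\ge2$, and in Section \ref{sec.n1} for $n=1$.

\subsection{A polarization along $\Delta_1$}\label{sec.pol}
Let $\cU$ be the stack of genus two curves with nodes and cusps and with ample dualizing sheaf. It is smooth and has a good moduli space \cite{AFSW}. Every curve with a cusp or a separating node specializes to the union $C_0$ of two cuspidal cubics meeting at a node.

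\'Etale locally over the good moduli space near $C_0$, we have $\cU=[\Aff^5/(T\rtimes S_2)]$ with $T=\Gm^2$ \cite{AFSW,AHR}. The coordinates are the Weierstrass coefficients $c^{(1)},c^{(2)}\in\Aff^2$ of the two tails and the smoothing parameter $s$ of the node. Their weights are
\[(4,0),\ (6,0),\qquad(0,4),\ (0,6),\qquad(-1,-1).\]
The complement of $\Delta_1=\{s=0\}$ in $\cU$ is the stack of sextics with at most triple roots.

Let $Z$ be $Z_n$ of the universal curve over $\cU$, and let $\psi_i$ be the dualizing sheaf at $p_i$. Over the slice, the preimage of $\Delta_1$ is a union of Cartier divisors $D_\alpha$, indexed by $\alpha\in\{0,1\}^n$. Here $\alpha_i=1$ when $p_i$ lies on the first tail. Put
\[L_0=\sum_i\psi_i+\sum_\alpha c(\alpha)D_\alpha,\qquad c(\alpha)=\max(|\alpha|,\,n-|\alpha|,\,\lceil n/2\rceil).\]

\begin{lem}
The line bundle $L_0$ is nef over $\cU$.
\end{lem}
\begin{proof}
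On each alcove, $c$ agrees with one of the three affine functions in its definition. So $L_0$ is a quotient of the sum of the three line bundles obtained by replacing $c$ with these functions. Each is a product of pullbacks of line bundles on the universal curve. Their degrees on the two tails are $(0,2)$, $(2,0)$ and $(1,1)$ respectively, so they are nef.
\end{proof}

Let $A$ be relatively ample on $Z$. Choose general $w_i'>0$, and a general function $c'$ on $\{0,1\}^n$ which is invariant under $\alpha\mapsto\mathbf 1-\alpha$. For $1\gg\epsilon_1\gg\epsilon_2\gg\epsilon_3>0$, the class
\[L=L_0+\epsilon_1\sum w_i'\psi_i+\epsilon_2A+\epsilon_3\sum c'(\alpha)D_\alpha\]
is relatively ample.

Consider a $T$-fixed point of $Z$ with $k_1$ and $k_2$ points at the two cusps. Setting the corresponding coordinates equal to $1$ and $0$ defines a face of $[0,1]^n$. The cluster at the node is given by an alcove $\sigma$ of this face. Let $\alpha^-$ and $\alpha^+$ be the smallest and largest vertices of the face, and let $c_\sigma$ be the affine function which agrees with $c$ on $\sigma$. The weight of $L_0$ at the fixed point is
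\begin{equation}\label{eq.theta}
\bigl(k_1-c_\sigma(\alpha^-),\ k_2-c_\sigma(\alpha^+)\bigr).
\end{equation}

\begin{lem}\label{lem.theta}
Let $n\ge2$, and let $(\theta_1,\theta_2)$ be the weight of $L$ at a $T$-fixed point. Then $\theta_1\ne\theta_2$. If $|\alpha|<n/2$ on $\sigma$, then $\theta_1<\theta_2$.
\end{lem}
\begin{proof}
If $|\alpha|<n/2$ on $\sigma$, then \eqref{eq.theta} equals $(2k_1-n,0)$ and $2k_1<n$. This proves the second claim.

If some point lies at a cusp, the first claim follows from the choice of the $w_i'$. Otherwise write $\mathbf 1=\sum\beta_\alpha\alpha$ with $\sum\beta_\alpha=0$, where $\alpha$ runs over the vertices of $\sigma$. The contribution of $c'$ to $\theta_1-\theta_2$ is proportional to $\sum\beta_\alpha c'(\alpha)$. This vanishes for general $c'$ only if $\beta$ is supported on pairs of opposite vertices of the cube. A simplex contains at most one such pair, which would have to be $\{0,\mathbf 1\}$. No alcove contains this pair when $n\ge2$.
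\end{proof}

Let $Z^t$ be the semistable locus of $L-t\Delta_1$ over the good moduli space of $\cU$. For $t\gg0$ it is the part of $Z$ over $\Mbar_2$. For $t\ll0$ it consists of the points with $s\neq0$ at which every cusp carries a light set, for the weights $w_i=1+\epsilon_1w_i'$. So it is $X_{2,n}$, which is exceptional by Theorem \ref{thm.forms}.

Every $Z^t$ is smooth. Indeed, suppose that at least five points lie at a cusp, say the second one, so that $c^{(2)}=0$. Then the limit under the cocharacter $(1,-1)$ exists. Its weight is $\theta_1-\theta_2$, computed at a $T$-fixed point with $k_2\ge5$. There $|\alpha|\le n-5<n/2$, so the weight is negative and the point is unstable.

By Lemma \ref{lem.theta}, no semistable point is fixed by $(1,-1)$. So $Z^t$ changes only by walls, oriented by $\O(-\Delta_1)$.

\subsection{The centers}\label{sec.centers}
A center is fixed by a cocharacter $(i,j)$ with $i+j>0$, and hence lies over $s=0$. By crepancy, the anticanonical weight at a $T$-fixed point in its closure is $(9-k_1,9-k_2)$. So $\mu_F\ge0$ provided that $i,j\ge0$.

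\emph{The case $ij\ne0$.} The curve is $C_0$, and the clusters at the cusps are rigid by Lemma \ref{lem.fixed}(3). The cluster at the node moves in a projective toric stratum of positive dimension. The affine span of its simplex contains $\frac{j}{i+j}\mathbf 1$. This span lies in a hyperplane $\sum_{l\in I}\alpha_l=e$ with $0\le e\le|I|$, so $i,j>0$.

The Deligne--Mumford stack attached to the center is the GIT quotient of this stratum by the cocharacter $(1,-1)$, possibly divided further by the exchange of the tails. The exchange can occur only if $i=j$, and then it acts by $-1$ on the lattice. The center is exceptional by Lemma \ref{lem.toric}.

\emph{The case $(i,j)=(1,0)$.} The first tail is cuspidal, and the second is a varying Weierstrass curve. At a general point of the center, some points form rigid clusters at the first cusp and at the node. The other $r$ points move freely on the second tail.

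Adding the rigid clusters defines a closed embedding of $Z_r(\cW)$ into $Z$ over the slice. When free points reach the node, it is given by the formula of Lemma \ref{lem.fixed}(1). So the center is the product of $B\Gm$ with a smooth GIT quotient of $Z_r(\cW)$. If $r\le5$, it is exceptional by Proposition \ref{prop.five}.

If $r\ge6$, the center lies in a divisor $D_\alpha$ with $|\alpha|\le n-6$. At every $T$-fixed point of its closure, $\alpha$ is a vertex of $\sigma$. Hence the coordinate sum is at most $n-5<n/2$ on $\sigma$, and $\theta_1<\theta_2$. The wall is at $t=-\theta_1$, so the second factor of $T$ has positive weight at all these points. The stable locus in $Z_r(\cW)$ is therefore exactly $c^{(2)}\ne0$, and Proposition \ref{prop.one} applies.

This proves Proposition \ref{prop.two} for $n\ge2$.

\subsection{One marked point}\label{sec.n1}
Here $Z_1(\cC)=\Mbar_{2,1}$, and $X_{2,1}$ is the stack of pseudostable curves. Let $\beta\colon\Mbar_{2,1}\to X_{2,1}$ be the morphism which replaces unmarked elliptic tails by cusps \cite{HH,AFSW}. \'Etale locally on the target, it is a product of weighted blow-ups of the planes $(c_4,c_6)$, one for each cusp, and a smooth factor. Such a blow-up is a wall-crossing with weights $(4,6,-1)$. It has the decomposition
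\[\langle\O_E(-9),\dots,\O_E(-1),\D^b(\Aff^2)\rangle,\qquad E=\Pro(4,6).\]

The cuspidal locus of $X_{2,1}$ has normalization $\Pro(2,3,4)$. The exceptional divisor has normalization $E\times\Mbar_{1,2}$. The fiber over the unique point with two cusps is $[E^2/S_2]$. Consider the following subcategories of $\D^b(\Mbar_{2,1})$, in this order:
\begin{enumerate}
\item those generated by the sheaves on $[E^2/S_2]$ induced from $\O(-i,-j)$ for $1\le i<j\le9$, and by the two linearizations of $\O(-i,-i)$ for $1\le i\le9$, ordered by decreasing $i+j$;
\item for $i=9,\dots,1$, the image of $\D^b(\Pro(2,3,4))$ under pullback to $E\times\Mbar_{1,2}$, twist by $\O_E(-i)$, and pushforward;
\item $\beta^*\D^b(X_{2,1})$.
\end{enumerate}
Full faithfulness, semiorthogonality and generation can be checked \'etale locally on $X_{2,1}$. There they follow from the displayed decomposition and the K\"unneth formula. All the pieces are exceptional, so Proposition \ref{prop.two} is proved. \qed

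\subsection{Ten or more marked points}
As in \cite{EH}, we use the Riemann--Roch isomorphism \cite{Edi} between $\K_0(\Mbar_{2,n})\otimes\C$ and the complexified Chow group of the inertia stack. The involution of an unmarked elliptic tail gives a component of the inertia stack isomorphic to $\Mbar_{1,1}\times\Mbar_{1,n+1}$. For $n\ge10$ this component surjects onto $\Mbar_{1,11}$.

The cusp form of weight $12$ defines a nonzero holomorphic $11$-form on $\Mbar_{1,11}$. By Roitman's theorem \cite{Roi}, the rational Chow group of zero-cycles on $\Mbar_{1,11}$ is infinite dimensional. Hence $\K_0(\Mbar_{2,n})$ has infinite rank, and there is no full exceptional collection. This completes the proof of Theorem \ref{thm.main}. \qed

\end{document}
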